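# Simultaneous inference for the scedasis function at all locations and bandwidths under non-stationary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bücher and Jennessen proved that the kernel estimator of the scedasis function is asymptotically normal at one point and one bandwidth when the serial dependence is stationary. We prove a limit theorem, with a consistent bootstrap, that holds simultaneously over all points and all bandwidths down to any $h_n$ with $kh_n/\log k\to\infty$, where $k$ is the number of exceedances. The serial dependence may change over time, the scedasis need not be continuous, and cluster sizes need only be uniformly square integrable. The bandwidth range and the constant in the multiscale penalty are optimal, and bounded second moments do not suffice. We also obtain their pointwise, functional and bootstrap limit theorems under weaker assumptions, and show that their variance formula needs an additional hypothesis.

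## 1. Introduction

In the model of Einmahl, de Haan and Zhou [EHZ], the distribution functions $F_{n,i}$ of $X_1,\dots,X_n$ satisfy $(1-F_{n,i}(x))/(1-F(x))\to c(i/n)$ as $x$ tends to the common right endpoint. The probability density $c$ on $[0,1]$ is the *scedasis*. With $\hat e_i=\mathbf 1\{X_i>X_{n,n-k}\}$, the scedasis and its integral are estimated by
$$\tilde c_h(s)=\frac1{kh}\sum_{i=1}^nK\Big(\frac{s-i/n}h\Big)\hat e_i,\qquad \hat C_n(s)=\frac1k\sum_{i\le ns}\hat e_i .$$

### Previous results

Independent observations are treated in [EHZ]. The best results I know for these estimators under serial dependence are due to Bücher and Jennessen [BJ], whose arXiv version I quote throughout. They prove asymptotic normality of $\tilde c_h(s)$ at a fixed $s$ (Theorem 3.1), a functional limit theorem for $\hat C_n$ (Theorem 3.2), and its bootstrap version (Theorem 4.1). Their assumptions include the following.

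- The sequence $U_i=F_{n,i}(X_i)$ is stationary and $\beta$-mixing, and $1/(1-U_i)$ is regularly varying.
- The scedasis is $\frac12$-Hölder.
- Exceedance counts in blocks of length $r$ satisfy a moment bound of order $2+\delta$ (their (B4)) and an increment bound (their (B5)).
- $r=o(\sqrt k)$. For the kernel estimator, also $r=o(\sqrt{kh})$ and $h\ge k^{-1/3}$.

Later work concerns other targets. Jennessen and Bücher [JB] prove weighted convergence of the sequential tail empirical process and use it to estimate the extreme value index. Daouia, Hachem and Stupfler [DHS] study mean excesses over random thresholds for heterogeneous data. Li and Peng [LP] construct a uniform band, at a single bandwidth, for a time-varying extreme value index under local stationarity and geometric moment contraction. I know of no distributional result for the scedasis estimator under serial dependence that is uniform in $s$ or $h$.

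### What is new

1. **A simultaneous limit theorem (Theorem 2).** The self-normalized estimator satisfies a limit theorem over all $s\in[0,1]$ and $h\in[h_n,\frac14]$ whenever $kh_n/\log k\to\infty$. The bootstrap gives bands with asymptotically exact simultaneous coverage.
2. **Weaker assumptions (Theorem 1).** The three limit theorems of [BJ] hold without stationarity, regular variation, continuity of $c$, (B5), $r=o(\sqrt k)$, $r=o(\sqrt{kh})$ or $h\ge k^{-1/3}$. Strong mixing replaces $\beta$-mixing, and uniform square integrability replaces (B4).
3. **Sharpness (Theorem 3).** The bandwidth range and the penalty constant cannot be improved, bounded second moments do not suffice, and the true variance cannot replace the self-normalizer.
4. **A correction (Proposition 4).** The variance formula in [BJ] can fail under the hypotheses stated there. It holds under an anti-clustering condition, which Theorems 1 and 2 do not need.

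The additive multiscale penalty is due to Dümbgen and Spokoiny [DS]. Combining weak convergence at large scales with tail bounds at small scales is also the approach of Köhne and Mies [KM], who work with sub-Gaussian bounds. Such bounds are not available here, so we self-normalize. Controlling large summands by the Cauchy–Schwarz inequality is a classical device for self-normalized sums [GK, S], and self-normalized scans of independent data appear in [WP].

## 2. Setting and results

Let $k\to\infty$ and $k/n\to0$. The joint law of $X_1,\dots,X_n$ may depend on $n$. So may the measurable probability density $c$, provided $0<c_-\le c\le c_+<\infty$ for fixed constants. Put
$$C_n(s)=\int_0^sc,\qquad \pi_i=k\int_{(i-1)/n}^{i/n}c .$$
We write $\lesssim$ for inequality up to a constant for all large $n$, and $\overline A=A-EA$.

**(A1)** For some $x_0>1$ there are thresholds $u_n(x)$, nonincreasing in $x\in[1/x_0,x_0]$, such that
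$$\max_i\sup_x|P(X_i>u_n(x))-x\pi_i|=o(\sqrt k/n).$$

Let $e_i(x)=\mathbf 1\{X_i>u_n(x)\}$. Let $\alpha_n(\ell)$ and $\beta_n(\ell)$ be the maxima over $t$ of the $\alpha$- and $\beta$-coefficients between $\sigma(e_i(\cdot):i\le t)$ and $\sigma(e_i(\cdot):i>t+\ell)$.

**(A2)** There are positive integers $\ell=o(r)$ with $\mu:=rk/n\to0$ and $(n/r)\alpha_n(\ell)\to0$.

For $j\le m=\lceil n/r\rceil$ put
$$B_j=\{(j-1)r+1,\dots,jr\}\cap\{1,\dots,n\},\qquad t_j=\min(jr/n,1),\qquad N_j(x)=\sum_{i\in B_j}e_i(x).$$

**(A3)** $\lim_{b\to\infty}\limsup_n\delta_n(b)=0$, where $\delta_n(b)=\max_j\mu^{-1}E[N_j(x_0)^2\mathbf 1\{N_j(x_0)>b\}]$.

Section 8 shows that the assumptions of [BJ] imply (A1)–(A3).

For an example outside their model, take i.i.d. unit Fréchet variables $Z_i$, *arbitrary* $\lambda_i\in[0,1]$, and
$$X_i=(n\pi_i/k)\max\{\lambda_iZ_{i-1},(1-\lambda_i)Z_i\}.$$
With $u_n(x)=n/(kx)$ the exceedance probability is $1-e^{-x\pi_i}$. The array is 1-dependent, and $N_j(x_0)$ is at most twice a binomial variable of mean $O(\mu)$. So (A1)–(A3) hold if $k^{3/2}=o(n)$, $r\to\infty$ and $\mu\to0$.

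### The statistics

Let $\xi_j$ be bounded i.i.d. multipliers with a fixed law of mean 0 and variance 1, independent of the data. For $f:[0,1]\to\mathbb R$ define
$$Y_j(f)=\sum_{i\in B_j}f(\tfrac in)\hat e_i,\qquad G_n(f)=\sum_{i}f(\tfrac in)(\hat e_i-\pi_i),$$
$$G_n^*(f)=\sum_j\xi_jY_j(f)-\frac1k\sum_jY_j(f)\sum_j\xi_jY_j(1),$$
$$Q_n(f)=\sum_jY_j(f)^2,\qquad v_n(f)=\sum_jf(t_j)^2EN_j(1)^2 .$$
Put $\mathbb G_n=\sqrt k(\hat C_n-C_n)$ and $\mathbb G_n^*(s)=k^{-1/2}G_n^*(\mathbf 1_{[0,s]})$. Apart from ties and the last incomplete block, $\mathbb G_n^*$ is the bootstrap process of [BJ]. Superscripts $*1,\dots,*B$ denote versions built from independent multiplier sequences.

To identify limits we use the following condition.

**(L)** For all $s$, $C_n(s)\to C(s)$ and $V_n(s):=k^{-1}\sum_{t_j\le s}EN_j(1)^2\to V(s)$.

By Lemma 5 below and Helly's theorem, every subsequence has a further subsequence satisfying (L). The limit $V$ is Lipschitz, and $dV\ge c_-\,dt$ because $N_j^2\ge N_j$. With $W$ a standard Brownian motion, let
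$$\mathbb G(s)=W(V(s))-C(s)W(V(1)).$$

Write $\|f\|=\sup|f|+\mathrm{TV}(f)$. Call $f=f_n$ *$h$-local* if it vanishes outside an interval of length $2h$, $\|f\|\lesssim1$ and $\int_0^1f^2\gtrsim h$.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) If $f$ is $h$-local, $h\to0$ and $kh\to\infty$, then $Q_n(f)/v_n(f)\to1$ in probability and $G_n(f)/\sqrt{Q_n(f)}\Rightarrow N(0,1)$.*

*(b) Under (L), $(\mathbb G_n,\mathbb G_n^{*1},\dots,\mathbb G_n^{*B})$ converges weakly in $\ell^\infty[0,1]^{B+1}$ to independent copies of $\mathbb G$.*

### The simultaneous theorem

For $s\in[0,1]$ and $0<h\le\frac14$ let $f_{s,h}(t)=K_{s,h}((s-t)/h)$.

**(K)** The kernels $K_{s,h}:\mathbb R\to\mathbb R$ vanish outside $[-1,1]$ and satisfy, uniformly,
$$\mathrm{TV}(K_{s,h})\lesssim1,\qquad\int_0^1f_{s,h}^2\gtrsim h,\qquad \mathrm{TV}(K_{s,h}-K_{s',h'})\lesssim\frac{|s-s'|+|h-h'|}{\min(h,h')}.$$

This covers every symmetric probability density $K$ of bounded variation on $[-1,1]$, and the box kernel $\mathbf 1_{[-1,1]}$. It also covers the boundary correction of such a $K$ used in [BJ]. That correction multiplies $K$ by an affine function whose coefficients are Lipschitz in $\min(s/h,1)$ and $\min((1-s)/h,1)$.

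With the penalty $p(h)=\sqrt{\kappa\log(1/(4h))}$, define
$$T_n=\sup_{s,\;h_n\le h\le1/4}\Big\{\frac{|G_n(f_{s,h})|}{\sqrt{Q_n(f_{s,h})}}-p(h)\Big\},\qquad T=\sup_{s,\;0<h\le1/4}\Big\{\frac{|\int f_{s,h}\,d\mathbb G|}{(\int f_{s,h}^2\,dV)^{1/2}}-p(h)\Big\}.$$
A ratio with zero denominator is $+\infty$, and $\int f\,d\mathbb G$ is defined by integration by parts. Define $T_n^*$ like $T_n$, with $G_n^*$ in place of $G_n$. For $\alpha\in(0,1)$, let $\hat q$ be the $(1-\alpha)$-quantile of $T_n^*$ given the data.

**Theorem 2.** *Assume (A1)–(A3), (K) and*
$$\min\{(n/r)\beta_n(\ell),\;nr\,\alpha_n(\ell)\}\to0.\tag{1}$$
*Let $h_n\to0$ and $kh_n/\log k\to\infty$. Suppose that either*

- *(i) $\kappa>2$; or*
- *(ii) $\kappa=2$, and for some $\delta,\gamma>0$ we have $\max_jEN_j(x_0)^{2+\delta}=O(\mu)$ and $\ell/r+1/(kh_n)=O(k^{-\gamma})$.*

*Then $\hat q=O_P(1)$ and $P(T_n\le\hat q)\to1-\alpha$. If (L) holds, then $T$ is finite with a continuous distribution function, and $(T_n,T_n^{*1},\dots,T_n^{*B})$ converges weakly to independent copies of $T$.*

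Explicitly, with probability tending to $1-\alpha$,
$$|\tilde c_h(s)-c_h(s)|\le\frac{\sqrt{Q_n(f_{s,h})}}{kh}\big(p(h)+\hat q\big)\qquad\text{for all }s\in[0,1],\ h\in[h_n,\tfrac14].$$
Here $\tilde c_h$ uses the kernel $K_{s,h}$. As usual in multiscale inference, the target is the smoothed scedasis
$$c_h(s)=\frac1{kh}\sum_if_{s,h}(\tfrac in)\pi_i=\frac1h\int_0^1 f_{s,h}\,c+O\Big(\frac1{nh}\Big).$$
Case (i) requires nothing of the data beyond the assumptions of [BJ].

**Corollary (testing $c\equiv1$).** *Under the assumptions of Theorem 2, compute $T_n$ with $k/n$ in place of $\pi_i$, and reject if it exceeds $\hat q$. This test has asymptotic level $\alpha$. Its power tends to one if, for some $\varepsilon>0$ and some sequence $f=f_{s,h}$ with $h_n\le h\to0$,*
$$\Big|\sum_if(\tfrac in)\big(\pi_i-\tfrac kn\big)\Big|\ge(1+\varepsilon)\sqrt{\kappa\,v_n(f)\log(1/h)}.$$

The test therefore detects a bump of width $h$ whose height is a large multiple of $\sqrt{\log(1/h)/(kh)}$. Such a bump has mass $o(k^{-1/2})$. By Theorem 1(b), it produces no drift in the limit of $\sqrt k(\hat C_n(s)-s)$, on which the tests of [EHZ] and [BJ] are based.

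**Theorem 3 (sharpness).**

*(a) Under (A1)–(A3) and (K), if $0\le\kappa<2$ and $h_n\to0$, then $T_n\to\infty$ in probability.*

*(b) For i.i.d. uniform data and the box kernel, if $kh_n=O(\log k)$, then $T_n\to\infty$ in probability for some $\kappa>2$.*

*(c) Theorem 1(b) is false if (A3) is weakened to $\max_jEN_j(x_0)^2=O(\mu)$.*

*(d) For each $\delta>0$ there is an array satisfying (A1)–(A3), (1) and $\max_jEN_j(x_0)^{2+\delta}=O(\mu)$ with the following property. For the box kernel and any $\kappa$, the statistic $T_n$ with $v_n$ in place of $Q_n$ is not tight whenever $kh_n\to\infty$ and $kh_n\log k=o(k^{2/(2+\delta)})$.*

For $\delta<1/2$, part (d) includes the standard bandwidth $h_n=k^{-1/5}$.

## 3. Two lemmas

Split $B_j$ into $B_j'=B_j\cap\{i\le jr-\ell\}$ and $B_j''=B_j\setminus B_j'$, with counts $N_j'(x)$ and $N_j''(x)$. For fixed $M>0$ put $x_\pm=1\pm M/\sqrt k$. Implied constants may depend on $M$. By (A3),
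$$\omega_n:=\inf_{b>0}\{b(\ell/r+k^{-1/2})+\delta_n(b)\}\to0 .$$
Let $o_j(f)=\max_{i\in B_j}|f(i/n)-f(t_j)|$, so that $\sum_jo_j(f)\le\|f\|$.

**Lemma 5.**

*(a) $\max_jEN_j(x_0)^2\lesssim\mu$ and $\max_jN_j(x_0)=o_P(\sqrt k)$.*

*(b) Uniformly in $j$, $EN_j''(x_0)^2\lesssim\mu\omega_n$ and $E(N_j(x_+)-N_j(x_-))^2\lesssim\mu\omega_n$.*

*(c) If $f$ is $h$-local and $kh\to\infty$, then $\sum_{j<m}f(t_j)^2\asymp kh/\mu$ and $v_n(f)\asymp kh$.*

*Proof.* If $0\le D\le N_j(x_0)$, then $ED^2\le bED+\mu\delta_n(b)$ for every $b$. By (A1), the variables $N_j(x_0)$, $N_j''(x_0)$ and $N_j(x_+)-N_j(x_-)$ have means $O(\mu)$, $O(\mu\ell/r)$ and $O(\mu/\sqrt k)$. This gives the moment bounds. Since $m\mu\sim k$,
$$P(\max_jN_j(x_0)>\varepsilon\sqrt k)\lesssim\varepsilon^{-2}\delta_n(\varepsilon\sqrt k)\to0 .$$
For (c), note that $\sum_{j<m}f(t_j)^2=(n/r)\int f^2+O(1)$ and $nh/r=kh/\mu\to\infty$. Also $EN_j(1)^2\ge EN_j(1)\gtrsim\mu$ for $j<m$. ∎

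**Lemma 6.** *Let each $A_j$ be a real function of $(e_i(\cdot))_{i\in B_j'}$ and the multipliers with index $j$. Put $S_j=A_1+\dots+A_j$.*

*(a) $S_m$ has the same weak limits as the sum of independent copies of the $A_j$.*

*(b) $P(\max_j|S_j|>2t)\,\min_jP(|S_m-S_j|\le t)\le P(|S_m|>t)+m\alpha_n(\ell)$.*

*(c) If $EA_j=0$ and $\sum_jEA_j^2\to0$, then $\max_j|S_j|=o_P(1)$.*

*The same statements hold with $B_j''$ in place of $B_j'$.*

*Proof.* Condition on the multipliers. By the covariance inequality for strong mixing, the characteristic function of $S_m$ differs from the product of those of the $A_j$ by at most $16m\alpha_n(\ell)$. Integrating over the independent multipliers gives (a).

Part (b) is Ottaviani's argument. Let $E_j$ be the event that $j$ is the first index with $|S_j|>2t$, and let $F_j=\{|S_m-S_j|\le t\}$. The same conditioning gives $P(E_j\cap F_j)\ge P(E_j)P(F_j)-\alpha_n(\ell)$. The sets $E_j\cap F_j$ are disjoint and contained in $\{|S_m|>t\}$. Sum over $j$.

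For (c), apply (a) and Chebyshev's inequality to $S_m-S_{j_n}$ for an arbitrary sequence $j_n$. This gives $\max_{0\le j\le m}P(|S_m-S_j|>t)\to0$. Now use (b). ∎

## 4. Proof of Theorem 1

By passing to subsequences, we may assume (L) throughout.

**Step 1: a fixed threshold.** Put $\zeta_j^0=1$, let $\zeta_j^q$ for $1\le q\le B$ be the multipliers, and define
$$S_n^q(s)=k^{-1/2}\sum_{t_j\le s}\overline{\zeta_j^qN_j'(1)}.$$
By Lemma 5 and $\mu\to0$, the variance of $\zeta_j^qN_j'(1)$ is $EN_j(1)^2+o(\mu)$, uniformly in $j$. For fixed $j$ these variables are uncorrelated across $q$. Condition (A3) gives the Lindeberg condition. By Lemma 6(a), the finite-dimensional distributions of $(S_n^q)_q$ converge to those of independent copies of $W\circ V$.

By the same argument, any sequence of increments over intervals of length at most $\tau$ is tight, and its limit points are centered normal with variance $O(\tau)$. Such increments therefore exceed $t$ in absolute value with limiting probability $O(\tau^2/t^4)$, uniformly over the intervals. Apply Lemma 6(b) on each of $\lceil1/\tau\rceil$ intervals and let $\tau\to0$. This proves asymptotic equicontinuity, and hence functional convergence.

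**Step 2: nearby thresholds.** For fixed $z$ put $x(z)=1+z/\sqrt k$. Apply Lemmas 5(b) and 6(c) separately to $N_j'(x(z))-N_j'(1)$ and to $N_j''(x(z))$. Together with (A1), this gives, uniformly in $s$,
$$k^{-1/2}\Big(\sum_{t_j\le s}N_j(x(z))-kC_n(s)\Big)=S_n^0(s)+zC_n(s)+o_P(1),\tag2$$
$$k^{-1/2}\sum_{t_j\le s}\zeta_j^qN_j(x(z))=S_n^q(s)+o_P(1),\qquad q\ge1.\tag3$$

**Step 3: the random threshold.** Even in the presence of ties,
$$\sum_ie_i(x)\le k<\sum_ie_i(x')\quad\text{implies}\quad e_i(x)\le\hat e_i\le e_i(x')\ \text{ for all }i.\tag4$$
Let $\Omega_M$ be the event on the left with $x=x_-$ and $x'=x_+$. By (2) at $s=1$,
$$\lim_{M\to\infty}\limsup_nP(\Omega_M^c)=0.\tag5$$

Take a finite grid of mesh at most $\varepsilon$ in $[-M,M]$, including the endpoints. On $\Omega_M$, the left side of (4) holds for $x(z)$ and $x(z')$ for some neighboring grid points $z<z'$. Relations (2) and (3) hold simultaneously on the grid. At $s=1$, (2) shows that
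$$z=-S_n^0(1)+O(\varepsilon)+o_P(1),\qquad \sum_i|\hat e_i-e_i(x(z))|\le\sqrt k\,(\varepsilon+o_P(1)).$$
Partial blocks are negligible by Lemma 5(a). Letting $\varepsilon\to0$ and $M\to\infty$, we obtain, uniformly on $[0,1]$,
$$\mathbb G_n=S_n^0-C_nS_n^0(1)+o_P(1),\qquad\mathbb G_n^{*q}=S_n^q-C_nS_n^q(1)+o_P(1).$$
This proves (b).

**Step 4: the self-normalizer.** Let $f$ be $h$-local with $kh\to\infty$. In this step $h$ need not tend to zero. Only $O(kh/\mu)$ blocks meet the support of $f$, and on $\Omega_M$,
$$|Y_j(f)-f(t_j)N_j'(1)|\lesssim N_j(x_+)-N_j(x_-)+N_j''(1)+o_j(f)N_j(1).$$
Summed over these blocks, the squares of the right sides have expectation $O(kh\omega_n+\mu)=o(kh)$.

In $\sum_jf(t_j)^2N_j'(1)^2$, discard the terms with $N_j'(1)>b=(kh)^{1/4}$. They have total expectation $O(kh\delta_n(b))=o(kh)$. The variances of the truncated terms sum to $O(b^2kh)=o((kh)^2)$. Lemma 6(c) and the triangle inequality in $\ell^2$ now give
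$$Q_n(f)=v_n(f)+o_P(kh).\tag6$$

**Step 5: the local limit.** Let $h\to0$. On $\Omega_M$, the difference between $G_n(f)$ and $\sum_jf(t_j)\overline{N_j(1)}$ is bounded by a variable of mean $O(\sqrt k\,h+\mu)=o(\sqrt{kh})$. The first error term comes from (4) and (A1), and the second from replacing $f(i/n)$ by $f(t_j)$.

The pieces $B_j''$ contribute $o_P(\sqrt{kh})$ by Lemmas 5(b) and 6(c). The variances of $f(t_j)\overline{N_j'(1)}$ sum to $v_n(f)+o(kh)\asymp kh$. The Lindeberg condition holds because $\delta_n(\varepsilon\sqrt{kh})\to0$. Lemma 6(a) and (6) prove (a). ∎

## 5. Small scales

The following bound is the main step towards Theorem 2. Put
$$\lambda_n=\frac{kh_n}{\log k},\qquad a=a_n=\max\big\{\lambda_n^{-1/4},\ \delta_n(\lambda_n^{1/4})^{1/4},\ \omega_n^{1/2}\big\},\qquad\varepsilon_n=\big(\log(1/a)\big)^{-3/4}.$$
If $\lambda_n\to\infty$, then $a\to0$ and $\varepsilon_n\to0$.

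**Proposition 7.** *Assume (A1)–(A3), (K), (1) and $\lambda_n\to\infty$. For every $t>0$,*
$$\lim_{\eta\downarrow0}\limsup_nP\Big(\sup_{s,\;h_n\le h\le\eta}\Big\{\frac{|G_n(f_{s,h})|}{\sqrt{Q_n(f_{s,h})}}-(1+\varepsilon_n)\sqrt{2\log(1/h)}\Big\}>t\Big)=0 .$$
*The same holds for $G_n^*$.*

*Proof.* We treat two cases together:

- $\zeta_j=1$ and $\Gamma(f)=G_n(f)$;
- $\zeta_j=\xi_j$ and $\Gamma(f)=\sum_j\xi_jY_j(f)$.

Fix $M$ and let $\eta\le1/50$. Implied constants do not depend on $n$, $\eta$, the location or the scale.

**Step 1: truncation at each scale.** Each $h\in[h_n,\eta]$ lies in $(H/2,H]$ for a dyadic number $H=2^{-i}\in[h_n,2\eta]$. For such an $H$ put
$$L=\log(1/H),\qquad\Lambda=kH,\qquad U=\sqrt{\Lambda L},\qquad b=a\sqrt{\Lambda/L},\qquad\theta=H/L^2 .$$
For large $n$ we have $3\le L\le\log k$, so $\Lambda/L\ge\lambda_n$. Hence
$$b\ge\lambda_n^{1/4},\qquad\delta_n(b)\le a^4,\qquad\omega_n\le a^2,\qquad bL=aU.\tag7$$
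Call $j$ *heavy* if $N_j'(x_+)>b$ or $N_j''(x_+)>b$. Define
$$Z_j'=N_j'(x_-)\mathbf 1\{N_j'(x_+)\le b\},\qquad D_j'=\big(N_j'(x_+)-N_j'(x_-)\big)\mathbf 1\{N_j'(x_+)\le b\},$$
and define $Z_j''$ and $D_j''$ in the same way. Put
$$S(f)=\sum_jf(t_j)\overline{\zeta_jZ_j'},\qquad w(f)=\sum_jf(t_j)^2E(Z_j')^2 .$$
Truncation changes each mean by at most $\mu\delta_n(b)/b$. Thus $E(Z_j')^2\ge EZ_j'\gtrsim\mu$ for $j<m$. Lemma 5(c) gives $w(f_{s,h})\asymp\Lambda$ for $h\in(H/2,H]$.

**Step 2: a good event.** A *$\tau$-stretch* is a set of at most $\tau n/r+2$ consecutive indices $j$. The blocks that meet the window $\{i:|i/n-s|\le H\}$ form a $2H$-stretch, which has $O(\Lambda/\mu)$ elements. Let $\mathcal N$ be a net in $[0,1]\times(H/2,H]$ with mesh $\theta$ in each coordinate and $O(L^4/H)$ points.

We claim that, outside an event of probability $O(1/\log(1/\eta))+o(1)$, the following hold for all $H$ simultaneously.

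- **(E1)** Every $2H$-stretch contains at most $4L/\log(1/a)$ heavy indices.
- **(E2)** Over every $2H$-stretch, the sums of $\overline{\zeta_jZ_j''}$, of $\overline{D_j'}$ and of $\overline{D_j''}$ are $O(aU)$.
- **(E3)** Over every $2H$-stretch, the sum of $\overline{(Z_j')^2}$ is $O(a\Lambda)$.
- **(E4)** The sum of $\overline{\zeta_jZ_j'}$ is $O(U)$ over every $2H$-stretch, and $O(\sqrt{\Lambda/L}+aU)$ over every $2\theta$-stretch.
- **(E5)** $|S(f_{s,h})|\le\sqrt{2w(f_{s,h})(L+6\log L)}+O(aU)$ for all $(s,h)\in\mathcal N$.

*Reduction to independence.* The pair $(N_j'(x_-),N_j'(x_+))$ takes at most $(r+1)^2$ values. Its $\beta$-coefficient with the earlier pairs is therefore at most $\min\{\beta_n(\ell),(r+1)^2\alpha_n(\ell)\}$. Summing over $j$ and using (1), the joint law of these pairs is within $o(1)$ in total variation of the product of its marginals. The same is true for the double-primed pairs.

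Failure of the claim is contained in a union of two events. One is determined by the primed pairs and the multipliers, and the other by the double-primed pairs and the multipliers. For (E1), we allow half of the bound to each family. We may thus assume independence within each family, paying $o(1)$ once for all scales.

*Proof of (E1).* Choose $O(1/H)$ groups of $O(\Lambda/\mu)$ consecutive indices such that every $2H$-stretch lies in one group. By (7), the expected number of $j$ in a group with $N_j'(x_+)>b$ is $O(\Lambda a^4/b^2)=O(a^2L)$. Put $y=2L/\log(1/a)$. By Chernoff's bound, this number exceeds $y$ with probability at most
$$\big(O(a^2L)/y\big)^y\le a^y=e^{-2L}.$$
The same holds for $N_j''$. So (E1) fails at scale $H$ with probability $O(e^{-L})$.

*Proof of (E2)–(E5).* Let $A_j$ be independent and centered, with $|A_j|\le R$ and total variance at most $w$. Bernstein's maximal inequality states that
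$$P\Big(\max_l\Big|\sum_{j\le l}A_j\Big|>\sqrt{2wy}+Ry\Big)\le2e^{-y}.\tag8$$
Suppose $EA_j^2\le\mu\rho$ for all $j$, and let $\tau\le1$. Then, outside an event of probability $O(\tau^{-1}e^{-2L})$, all sums over $\tau$-stretches are
$$O\big(\sqrt{k\tau\rho L}+RL\big).$$
This is trivial if $\tau n/r<1$. Otherwise, cut the indices into $O(1/\tau)$ groups of size at most $\lceil\tau n/r\rceil+2$, so that each stretch meets at most two groups, and apply (8) with $y=2L$.

By Lemma 5 and (7), up to constants we may take $(R,\rho)=(b,a^2)$ for (E2), $(b^2,b^2)$ for (E3), and $(b,1)$ for (E4). These statements fail with probability $O(L^2e^{-L})$. For (E5), apply (8) with $y=L+6\log L$ at each net point. The total failure probability is $O(L^4e^Le^{-y})=O(L^{-2})$.

The sum of $L^{-2}$ over dyadic $H\le2\eta$ is $O(1/\log(1/\eta))$, which proves the claim.

From now on we work on the intersection of this good event with $\Omega_M$. Steps 3–5 are deterministic. Fix $f=f_{s,h}$ with $h\in(H/2,H]$.

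**Step 3: from the net to all kernels.** Let $f^\circ$ correspond to a net point within $\theta$ of $(s,h)$ in each coordinate. For any real numbers $z_j$,
$$\Big|\sum_j(f-f^\circ)(t_j)z_j\Big|\lesssim\max_{2\theta\text{-stretches}}\Big|\sum z_j\Big|+L^{-2}\max_{2H\text{-stretches}}\Big|\sum z_j\Big|.\tag9$$
To see this, first move $(s,h)$ while keeping the kernel fixed. The kernel is a signed mixture, of total weight $O(1)$, of indicators of half-lines with endpoints in $[-1,1]$. In the time variable, each endpoint moves by at most $2\theta$. This gives the first term. Then change the kernel. By (K) the change has total variation $O(L^{-2})$, and summation by parts gives the second term.

Applying (9) with $z_j=(f+f^\circ)(t_j)E(Z_j')^2=O(\mu)$ gives
$$|w(f)-w(f^\circ)|\lesssim\Lambda/L^2+\mu\lesssim\Lambda/L .$$
Applying it with $z_j=\overline{\zeta_jZ_j'}$, and using (E4) and (E5), gives
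$$|S(f)|\le\sqrt{w(f)}\,\Big\{(1+O(a))\sqrt{2L}+O\Big(\frac{\log L}{\sqrt L}\Big)\Big\}.\tag{10}$$

**Step 4: the observed statistic.** Let $\mathcal J$ be the $2H$-stretch of blocks meeting the window, and let $\mathcal H$ be its set of heavy indices. For $j\in\mathcal J\setminus\mathcal H$, (4) gives
$$Y_j(f)=f(t_j)(Z_j'+Z_j'')+R_j,\qquad|R_j|\lesssim D_j'+D_j''+b\,o_j(f)\lesssim b .$$
Since $E(D_j'+D_j'')\lesssim\mu/\sqrt k$, (E2) yields
$$\sum|R_j|\lesssim\sqrt kH+aU,\qquad\sum R_j^2\lesssim b(\sqrt kH+aU)\lesssim a\Lambda.\tag{11}$$
By (E1), $|\mathcal H|\le L$ for large $n$. Hence
$$\sum_{j\in\mathcal H}(Z_j'+Z_j'')\lesssim aU,\qquad\sum_{j\in\mathcal H}(Z_j'+Z_j'')^2\lesssim a^2\Lambda.\tag{12}$$

For $\zeta_j=\xi_j$, the variables $\zeta_jZ_j'$ and $\zeta_jZ_j''$ are already centered. For $\zeta_j=1$, (A1) and (7) bound the centering error:
$$\Big|\sum_if(\tfrac in)\pi_i-\sum_jf(t_j)E(Z_j'+Z_j'')\Big|\lesssim\mu+\sqrt kH+\Lambda a^4/b\lesssim\sqrt kH+aU .$$
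Also $\sum_jf(t_j)\overline{\zeta_jZ_j''}=O(aU)$, by (E2) and summation by parts. In both cases we conclude that
$$\Gamma(f)=S(f)+\sum_{j\in\mathcal H}\zeta_jY_j(f)+O(aU+\sqrt kH).\tag{13}$$

**Step 5: self-normalization.** Write $Q_n(f)=Q_0+Q_1$, where $Q_1=\sum_{j\in\mathcal H}Y_j(f)^2$. By (E3) and summation by parts,
$$\sum_jf(t_j)^2(Z_j')^2=w(f)+O(a\Lambda).$$
Since $Z_j''\ge0$, the bounds (11) and (12) and the triangle inequality in $\ell^2$ give
$$\sqrt{Q_0}\ge(1-O(\sqrt a))\sqrt{w(f)}\gtrsim\sqrt\Lambda.\tag{14}$$

Note that $\sqrt kH/\sqrt\Lambda=\sqrt H\lesssim L^{-1/2}$. Combining (10), (13) and (14), and applying the Cauchy–Schwarz inequality twice,
$$|\Gamma(f)|\le\chi\sqrt{Q_0}+O(|\mathcal H|^{1/2})\sqrt{Q_1}\le\big(\chi^2+O(|\mathcal H|)\big)^{1/2}\sqrt{Q_n(f)},$$
where we may take
$$\sqrt{2L}\le\chi=(1+O(\sqrt a))\sqrt{2L}+O(\log L/\sqrt L).$$
Thus heavy blocks enter only through their number, however large their counts are.

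By (E1), $|\mathcal H|\le4L/\log(1/a)$. Both $\sqrt a$ and $1/\log(1/a)$ are $o(\varepsilon_n)$, and $L\le\log(1/h)$. Therefore, for large $n$,
$$\frac{|\Gamma(f)|}{\sqrt{Q_n(f)}}\le(1+\varepsilon_n)\sqrt{2\log(1/h)}+O\Big(\frac{\log L}{\sqrt L}\Big).\tag{15}$$
The last term tends to zero with $\eta$, uniformly over the scales.

It remains to bound the correction term in $G_n^*$. We have $|\sum_jY_j(f)|\le O(\Lambda)+|G_n(f)|$. By (14), and by (15) for $\zeta_j=1$, the ratio of this sum to $\sqrt{Q_n(f)}$ is $O(\sqrt\Lambda)$. Step 3 of Section 4 gives $\sum_j\xi_jY_j(1)=O_P(\sqrt k)$. The correction term divided by $\sqrt{Q_n(f)}$ is therefore at most $\sqrt\eta\,O_P(1)$, uniformly in $(s,h)$.

Let $n\to\infty$, then $\eta\to0$, and finally $M\to\infty$, using (5). ∎

## 6. Proof of Theorem 2 and the corollary

By the subsequence principle we may assume (L). A superscript $\eta$ on $T_n$, $T_n^*$ or $T$ restricts the supremum to $h\ge\eta$. All these suprema are nonnegative, because $p(1/4)=0$.

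**Large scales.** By Lemma 5(a), uniformly over $\|f\|\lesssim1$,
$$Q_n(f)=\sum_jf(t_j)^2Y_j(1)^2+o_P(k).$$
By (6), $k^{-1}\sum_{t_j\le s}Y_j(1)^2\to V(s)$ in probability. This convergence is uniform in $s$ by monotonicity. Since $f^2$ is a signed mixture of interval indicators with bounded total weight, $Q_n(f)/k\to\int f^2dV$ uniformly over such $f$. For $f=f_{s,h}$ with $h\ge\eta$, the limit is bounded away from zero.

Up to a uniform $o_P(1)$, $k^{-1/2}G_n(f)$ is the integral of $f$ against the linear interpolation of $\mathbb G_n$ at the points $i/n$. The same holds for the bootstrap. The functionals $g\mapsto\int f\,dg$ have norm at most $2\|f\|$ on $C[0,1]$. Theorem 1(b) and the continuous mapping theorem give
$$(T_n^\eta,T_n^{*1,\eta},\dots,T_n^{*B,\eta})\Rightarrow\text{independent copies of }T^\eta.\tag{16}$$
The same argument applies to suprema over $h\in[\eta',\eta]$.

**Small scales.** We have
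$$\limsup_{\eta\downarrow0}\limsup_n\sup_{h_n\le h\le\eta}\big\{(1+\varepsilon_n)\sqrt{2\log(1/h)}-p(h)\big\}\le0 .$$
In case (i) this follows from $\varepsilon_n\to0$. In case (ii), $\delta_n(b)\lesssim b^{-\delta}$, so $a_n$ is bounded by a negative power of $k$. Then $\varepsilon_n\sqrt{\log k}\to0$, which again suffices.

By Proposition 7, the supremum over $h\le\eta$ in $T_n$, or in $T_n^*$, exceeds any fixed $t>0$ with probability tending to zero as $n\to\infty$ and then $\eta\to0$. The same is true for $T$, by the portmanteau theorem on $[\eta',\eta]$ followed by $\eta'\downarrow0$. Hence $T<\infty$ almost surely.

Since $T_n^\eta\ge0$, we also get $\lim_{\eta\downarrow0}\limsup_nP(T_n-T_n^\eta>t)=0$, and likewise for $T_n^*$. Together with $T^\eta\uparrow T$ and (16), this proves the joint convergence.

**Continuity of the limit law.** Write $T=\Phi(\mathbb G)$, where $\Phi$ is convex, even and lower semicontinuous on $C[0,1]$. Gaussian measures are log-concave [Bo], so $\Psi(t)=P(T\le t)$ is a log-concave function.

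We show that $\Psi(t)>0$ for each $t>0$. Let $\mathcal A$ be the closed, symmetric, convex set of paths whose supremum over $h\le\eta$ is at most $t$. For small $\eta$ it has positive probability. Choose $\rho>0$ such that the supremum over $h\ge\eta$ is at most $t$ whenever $\sup|g|\le\rho$. By separability, some closed ball of radius $\rho$ meets $\mathcal A$ in a set $\mathcal D$ of positive probability. Then
$$\tfrac12(\mathcal D-\mathcal D)\subset\mathcal A\cap\{\sup|g|\le\rho\}\subset\{\Phi\le t\}.$$
Symmetry and log-concavity give $\Psi(t)\ge P(\mathbb G\in\mathcal D)>0$. Thus $\Psi$ is continuous on $(0,\infty)$.

The function $f=f_{s,1/4}$ is not almost everywhere constant, so $\int f\,d\mathbb G$ has positive variance $\int(f-\int f\,dC)^2dV$. Hence $T>0$ almost surely, and $\Psi$ is continuous on $\mathbb R$.

**Coverage.** Let $\hat\Psi$ be the conditional distribution function of $T_n^*$. Joint convergence with $B=2$ gives $E\hat\Psi(t)\to\Psi(t)$ and $E\hat\Psi(t)^2\to\Psi(t)^2$. So $\hat\Psi(t)\to\Psi(t)$ in probability. For each small $\varepsilon>0$, the quantile $\hat q$ lies between $\Psi^{-1}(1-\alpha-\varepsilon)$ and $\Psi^{-1}(1-\alpha+\varepsilon)$ with probability tending to one. Hence $\hat q=O_P(1)$ and $P(T_n\le\hat q)\to1-\alpha$. ∎

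**Proof of the corollary.** The level follows from Theorem 2. Under the stated alternative, Theorem 1(a) shows that the test statistic is at least
$$(1+\varepsilon+o_P(1))\sqrt{\kappa\log(1/h)}-p(h)-O_P(1).$$
This tends to infinity, while $\hat q=O_P(1)$. ∎

## 7. Proof of Theorem 3

**(a)** Pass to a subsequence satisfying (L). For small $h$ choose $\lfloor1/(3h)\rfloor$ disjoint windows. The corresponding standardized integrals in $T$ are independent standard normal variables, up to errors $O(\sqrt h)|W(V(1))|$. Their maximum is $(1+o_P(1))\sqrt{2\log(1/h)}$. So $T^\eta\uparrow\infty$ almost surely when $\kappa<2$. Now use $T_n\ge T_n^\eta$ and (16), whose proof did not use Proposition 7.

**(b)** Here $c\equiv1$ and $u_n(x)=1-kx/n$. Choose $D>1$ with $2kh_n\le D\log k$. The function
$$I(t)=t+(1-t)\log(1-t)=\sum_{j\ge2}\frac{t^j}{j(j-1)}$$
increases from 0 to 1 on $(0,1)$ and satisfies $2I(t)<t^2/(1-t)$. Taking $t$ slightly below the root of $DI(t)=1$, we get
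$$DI(t)<1,\qquad\kappa_0:=Dt^2/(1-t)>2 .$$

Consider disjoint windows of $g=\lceil D\log k/\mu\rceil$ full blocks. There are $k^{1-o(1)}$ of them, each with half-width at least $h_n$. Put $\Lambda=g\mu\sim D\log k$ and $\nu=\lfloor(1-t)\Lambda\rfloor$.

Consider the event that a given window contains exactly $\nu$ exceedances of $u_n(x_-)$, in distinct blocks, and no other exceedance of $u_n(x_+)$. By Stirling's formula and $\nu/g\to0$, its probability is
$$\binom g\nu(\mu x_-)^\nu(1-kx_+/n)^{gr-\nu}=e^{-\Lambda(I(t)+o(1))}=k^{-DI(t)+o(1)}.$$
By independence, some window has this property with probability tending to one. On $\Omega_M$, its indicator $f$ satisfies $Q_n(f)=\nu$ and $|G_n(f)|=\Lambda-\nu$. Hence $|G_n(f)|/\sqrt{Q_n(f)}\sim\sqrt{\kappa_0\log k}$. By (5), $T_n\to\infty$ in probability for every $\kappa<\kappa_0$.

**(c) and (d).** Let $\delta\ge0$, $k=\lfloor n^{1/3}\rfloor$ and $g=\lfloor k^{1/(2+\delta)}\rfloor$. Divide time into independent cells of length $g$. With probability $g^{-1-\delta}$, fill a cell with copies of a single uniform variable. Otherwise fill it with independent uniform variables.

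Take $c\equiv1$, $x_0=2$, $u_n(x)=1-kx/n$, $\ell=g$ and $r=g^2$. Then (A1), (A2) and (1) hold, with $\beta_n(\ell)=0$. The exceedance count of a cell has moment of order $2+\delta$ equal to $O(gk/n)$. Rosenthal's inequality for nonnegative variables gives $EN_j(2)^{2+\delta}=O(\mu)$.

The number of full constant cells with value above $u_n(1/2)$ is binomial, with mean asymptotic to $kg^{-2-\delta}/2\to1/2$. By Chebyshev's inequality, $X_{n,n-k}\le u_n(1/2)$ with probability tending to one. So, with probability bounded away from zero, $g$ consecutive $\hat e_i$ equal one.

If $\delta=0$, then on this event $\mathbb G_n$ increases by $1+o(1)$ over an interval of length $g/n\to0$. No subsequence of $\mathbb G_n$ can have a continuous limit, which proves (c).

If $\delta>0$, take two windows with half-widths in $[h_n,2h_n]$ that differ exactly by this cell. Their values of $G_n$ differ by $g(1-k/n)$. For one of them,
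$$|G_n(f)|/\sqrt{v_n(f)}\gtrsim g/\sqrt{kh_n}.$$
Under the condition in (d), this is of larger order than $\sqrt{\log k}$, which proves (d). ∎

## 8. The stationary model

Two conventions are needed in reading [BJ]. Their (B3) is taken to require both $r=o(\sqrt k)$ and $r=o(n/k)$, as their proofs do. Their bias condition, with second-order function $A$, is taken to be $\sqrt kA(n/(xk))\to0$ for some $x>1$, since the random threshold falls on both sides of level 1. This is what they assume in Theorem 3.1, and it is equivalent to the case $x=1$ when $A$ is regularly varying.

Take $u_n(x)=F^{-1}(1-kx/n)$ and $x_0$ close to 1. Their second-order and Hölder conditions give (A1), because $c(i/n)-n\pi_i/k=O(n^{-1/2})$. Their (B3) gives (A2) and (1). Their (B4) gives $\delta_n(b)\lesssim b^{-\delta}$, and hence (A3).

Their asymptotic variances contain the factor
$$\sigma^2=1+2\sum_{q\ge1}d_q,\qquad d_q=\lim_{u\uparrow1}P(U_q>u\mid U_0>u).$$
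Their derivation uses Lemma 5.2(vii) of Drees and Rootzén, whose proof those authors found to be incorrect [DR].

**Proposition 4.**

*(a) Assume (A1)–(A3). Suppose that $c$ is fixed and continuous, the marginals are continuous, $(U_i)$ is a fixed stationary sequence, and the limits $d_q$ exist. Suppose also that*
$$\lim_{R\to\infty}\limsup_n\max_j\mu^{-1}P\big(e_i(1)=e_{i'}(1)=1\text{ for some }i,i'\in B_j\text{ with }|i-i'|>R\big)=0.\tag{17}$$
*Then $\sigma^2<\infty$ and $EN_j(1)^2=\mu(\sigma^2c(t_j)+o(1))$ uniformly in $j<m$. In particular, $V=\sigma^2C$.*

*(b) There is a stationary sequence satisfying (B0)–(B6) of [BJ] with $c\equiv1$ and $\sigma^2=1$, but with $V(s)=2s$.*

Under (a), Theorem 1(b) gives the limits in Theorems 3.2 and 4.1 of [BJ]. If also $c\in C^2$, Theorem 1(a) and a Taylor expansion of $c_h(s)$ give the limit in their Theorem 3.1 whenever $kh\to\infty$ and $k^{1/5}h$ converges.

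*Proof.* (a) Expand $\mu^{-1}EN_j(1)^2$ as a sum over pairs of indices. Within $B_j$, all exceedance probabilities equal $(k/n)(c(t_j)+o(1))$. So pairs at distance at most $R$ contribute $c(t_j)(1+2\sum_{q\le R}d_q)+o(1)$, uniformly in $j<m$. Lemma 5(a) then shows that $\sigma^2<\infty$. The remaining pairs contribute at most $\delta_n(b)$ plus $b^2$ times the normalized probability in (17). Let $n$, $R$ and $b$ tend to infinity, in this order.

(b) Let $Z_s$, $s\in\mathbb Z$, be i.i.d. standard Pareto, and let $g(z)=1+\lfloor\log z\rfloor$. Each value is repeated after a delay that grows with its size:
$$X_t=\max\big(\{Z_t\}\cup\{Z_s:s+g(Z_s)=t\}\big).$$

*Marginal law.* The expected number of repeats arriving at time $t$ is one, and with positive probability there are none. Thus $X_0$ has a continuous law, and $P(Z_0\in\mathcal B)\lesssim P(X_0\in\mathcal B)$ for all Borel sets $\mathcal B$. The event $\{X_0>u\}$ is a union of independent events whose probabilities sum to $2/u$. So $P(X_0>u)\sim2/u$. Since the sequence is stationary, (B0), (B2) and (B6) hold with $c\equiv1$.

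*Mixing.* The sequence $(X_t)_{t\ge\ell}$ agrees with its version built from $(Z_s)_{s\ge1}$ unless $s+g(Z_s)\ge\ell$ for some $s\le0$. Hence $\beta(\ell)=O(e^{-\ell})$. Condition (B3) holds with $k=\lfloor n^{1/2}\rfloor$, $r=\lfloor n^{1/10}\rfloor$ and $\ell=\lfloor\log^2n\rfloor$.

*Tail process.* If $g(u)>q$, then exceedances of $u$ at times $0$ and $q$ require two distinct variables $Z_s$. This has probability at most $(2/u)^2$. So the tail process vanishes at all nonzero lags. Thus (B1) holds and $\sigma^2=1$.

*Moments.* Let $J_s$ be $\mathbf 1\{Z_s\in\mathcal B\}$ times the number of the two times $s$ and $s+g(Z_s)$ that lie in $B_1$. The $J_s$ are independent and bounded by 2, with
$$\sum_sEJ_s=2rP(Z_0\in\mathcal B)\lesssim rP(X_0\in\mathcal B).$$
The count $\#\{t\in B_1:X_t\in\mathcal B\}$ is at most $\sum_sJ_s$. Its second and third moments are therefore $O(rP(X_0\in\mathcal B))$ whenever this quantity is bounded. This gives (B4) and (B5).

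*Variance.* Let $u=u_n(1)$, so that $2r/u\sim\mu$. Since $E[g(Z_0)\mid Z_0>u]=O(\log n)=o(r)$, the expected number of ordered pairs of distinct exceedance times in $B_1$ produced by a single $Z_s$ is asymptotic to $2r/u\sim\mu$. Pairs produced by distinct variables contribute at most $(2r/u)^2=o(\mu)$. Adding the diagonal term $\mu$ gives $EN_1(1)^2\sim2\mu$. ∎

For this sequence, $\mathbb G_n$ converges to $\sqrt2$ times a Brownian bridge, whereas the formula in [BJ] gives a standard bridge. The self-normalized and bootstrap procedures of Theorems 1 and 2 remain valid.
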